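# The mod-$p$ cohomology rings of $p$-groups with an abelian subgroup of index $p$.

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Fix an odd prime $p$ and put $k=\mathbb F_p$. Cohomology has coefficients in $k$ unless others are shown. We study the finite $p$-groups $G$ that fit into an extension

$$1\longrightarrow A\longrightarrow G\longrightarrow C\longrightarrow 1,$$

with $A$ abelian and $C=\langle\sigma\rangle$ of order $p$. No condition is placed on the rank or exponent of $A$, on the action, or on the extension class. Every group of order $p^4$ has this form. So do the groups $P(n)$, the central products of a cyclic group with the nonabelian group of order $p^3$ and exponent $p$, whose cohomology rings were found by Leary [14].

The ring is also known for metacyclic groups [13], for wreath products [15], and for some central extensions of $C_p$ [7]. Machine calculations cover individual groups at small primes [11]. Siegel [16] computed the spectral sequence of the above extension for $P(3)$, and Yagita [17] studied the integral cohomology of groups of rank two. Two papers are close to this one in spirit. Adem, Ge, Pan and Petrosyan [1] determine the cohomology of $\mathbb Z^n\rtimes C$ additively. Díaz Ramos, Garaialde Ocaña and González-Sánchez [9] compare split extensions by comparing the cochains of abelian $p$-groups of rank less than $p$. We know of no earlier determination of the ring for the whole class, or for all groups of order $p^4$ at a general prime.

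Theorem 6 determines the ring $H^*(G)$ for every such $G$. A presentation of $A$ by lattices gives an explicit Koszul complex $\mathcal R$ of $kC$-modules, with a product $m$, and $H^*(G)\cong H^*(C;\mathcal R)$. The cup product is not in general the product induced by $m$. It is given by the closed formula

$$\alpha*\beta=\sum_{T}\Big(\prod_{i\in T}w_i\Big)\,m\Big(\Big(\prod_{i\in T}\Theta_i\Big)(\alpha\times\beta)\Big),$$

where the $w_i$ are explicit classes of degree two, the $\Theta_i$ are explicit differential operators, and $T$ runs over the subsets of a set with $\dim H^1(C;A)$ elements. This is a formula for the ring; we do not extract minimal presentations from it. In Theorem 7 we use it to find, for all $p\geqslant5$, the Poincaré series of the remaining groups of order $p^4$, among them the Sylow $p$-subgroup of $Sp_4(p)$.

Leary uses a method of Kropholler and Huebschmann, which exhibits $BG$ as a circle bundle. We replace the circle by a torus on which $C$ acts, and use Koszul duality for tori in the manner of Gugenheim–May [12] and Franz [10]. The standard device of letting roots of unity act as scalars makes this duality compatible with $C$. The calculation then splits into one for each indecomposable lattice, and the correction terms come from the lattice of cyclotomic integers.

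**Calculations.**

Write $H^*(C)=\Lambda[y]\otimes k[x]$, where $x$ is the Bockstein of $y$. For a complex $Z$ of $kC$-modules, $H^*(C;Z)$ denotes hypercohomology and $\hat H^*(C;Z)$ its Tate version. A *lattice* is a finitely generated $\mathbb Z_pC$-module that is free over $\mathbb Z_p$; we call it *free* if it is free over $\mathbb Z_pC$. Put

$$\nu=1+\sigma+\dots+\sigma^{p-1},\qquad F=\mathbb Z_pC,\qquad I=F/\nu F.$$

We need the following theorem of Diederichsen and Reiner [8, §34].

**Theorem 1.** *Every lattice is a direct sum of copies of $\mathbb Z_p$, $F$ and $I$.* ∎

For a lattice $P$, let $\bar P=P/pP$, and let $S_P$ be the symmetric algebra on $\bar P^*$, with generators in degree two. A map of lattices $g:P\to P'$ has a Koszul algebra

$$K(g)=S_P\otimes\Lambda(\bar P'^*),\qquad d\eta=g^*\eta\quad(\eta\in\bar P'^*,\ \deg\eta=1).$$

We grade it also by *weight*, giving every generator weight one. The algebra $\Lambda(\bar P')$, placed in negative degrees, acts on the complex $K(g)$ by contraction. The group $\mu\subset\mathbb Z_p^\times$ of $(p-1)$st roots of unity acts on all lattices by scalars, and its eigenspaces record the weight modulo $p-1$.

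Let $BP$ be the simplicial abelian group $K(P,1)$. We work in the homotopy theory ($\infty$-category) of simplicial commutative $k$-algebras with an action of $C\times\mu$. It contains the group algebra $k[BP]$ and the free algebra $\Lambda_P$ on $\bar P[1]$. Both have homology $\Lambda(\bar P)$, and the chain algebra of $\Lambda_P$ is naturally quasi-isomorphic to $\Lambda(\bar P)$. Both constructions take direct sums to tensor products, so both have diagonal maps.

**Lemma 2.** *Suppose that $P$ is free, or that $P'$ has $\mathbb Z_p$-rank less than $p$. Passing to $H_1$ gives a bijection from the homotopy classes of maps $\Lambda_P\to k[BP']$ to $\mathrm{Hom}_C(\bar P,\bar P')$. Every component of the space of such maps is simply connected.*

*Proof.* This is the space of equivariant maps of complexes $\bar P[1]\to k[BP']$. Only the summand of the target on which $\mu$ acts by the identity character contributes. Its homology is $\Lambda^j\bar P'$ in the degrees $j=1,p,2p-1,\dots$. If $P'$ has rank less than $p$, the summand is $\bar P'[1]$ and the space is discrete. If $P$ is free, the $n$th homotopy group of the space is $\mathrm{Hom}_{C\times\mu}(\bar P,\Lambda^{n+1}\bar P')$, which vanishes for $n=1$. ∎

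Let $P$ be free or equal to $\mathbb Z_p$. A *$P$-space* is a simplicial set $Y$ with finite-dimensional homology and an action of $BP\rtimes C$. Its Borel construction for $BP$ is a $C$-space, denoted $Y_P$. Let $D_P$ be the derived category of differential graded $S_P$-modules with compatible $C$-action. Tensor products in $D_P$ are derived. The next result is a version of the Cartan model of [10].

**Proposition 3.** *To each $P$-space $Y$ one can attach naturally an object $\mathcal K_P(Y)$ of $D_P$, with a commutative and unital product $\mathcal K_P(Y)\otimes_{S_P}\mathcal K_P(Y)\to\mathcal K_P(Y)$ in $D_P$, so that the following hold.*

1. *$\mathcal K_P(Y)\simeq C^*(Y_P)$ in the derived category of $kC$, compatibly with products.*
2. *If $P$ is free, then $\mathcal K_P(Y\times Y')\simeq\mathcal K_P(Y)\otimes_{S_P}\mathcal K_P(Y')$, compatibly with products.*
3. *If $P$ is free, $g:P\to P'$, and $Y$ is a $P'$-space, then $\mathcal K_P(Y)\simeq S_P\otimes_{S_{P'}}\mathcal K_{P'}(Y)$, compatibly with products.*
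4. *$\mathcal K_P(BP)\simeq K(\mathrm{id}_P)$, compatibly with products. Also $\mathcal K_F(BI)\simeq K(F\to I)$ as objects of $D_F$.*

*When $\mu$ acts compatibly on the spaces, all these maps are $\mu$-equivariant.*

*Proof.* When $P$ is free, $\mathbb Z_p$ or $I$, Lemma 2 provides a map $s_P:\Lambda_P\to k[BP]$ inducing the identity on $H_1$. It is an equivalence. In the first two cases, the lemma with $P'=P\oplus P$ gives a homotopy making $s_P$ commute with the diagonals. This homotopy is unique up to homotopy, so it is compatible with the augmentations and with the interchange of the two factors.

Through $s_P$, the chains on $Y$ become a differential graded $\Lambda(\bar P)$-module with compatible $C$-action. Replace it by a quasi-isomorphic finite-dimensional module $Z$, and set

$$\mathcal K_P(Y)=S_P\otimes Z^*,\qquad d=d_Z+\sum l^*\otimes l,$$

where $l$ runs over a basis of $\bar P$. This is the Koszul model for $R\mathrm{Hom}_{\Lambda(\bar P)}(Z,k)$. It takes tensor products with the diagonal action to tensor products over $S_P$, and it takes restriction along a linear map to extension of scalars. The diagonal of $Y$ gives a morphism $Z\to Z\otimes Z$, and hence the product. The chains on $Y_P$ are $k\otimes^L_{k[BP]}k[Y]$, and the diagonal of $Y_P$ is induced by those of $BP$ and $Y$. This proves (1).

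Now let $P$ be free. By Lemma 2, any two homotopies between the same pair of maps $\Lambda_P\to k[BP'']$ are homotopic. Taking $P''=P^4$ shows that the homotopy for the diagonals is compatible with the middle interchange, which gives (2). For $g:P\to P'$ the lemma gives a homotopy $s_{P'}\Lambda_g\simeq k[Bg]s_P$. Taking $P''=P'\oplus P'$ shows that it is compatible with the homotopies for the diagonals, which gives (3).

The first part of (4) is the case $Z=\Lambda(\bar P)$. The second follows from the homotopy $s_I\Lambda_g\simeq k[Bg]s_F$ for the projection $g:F\to I$. ∎

The product on $\mathcal K_F(BI)$ remains to be found. Put $K=K(F\to I)$, with its usual product $m$, and write $S_F=k[u_0,\dots,u_{p-1}]$, where $C$ permutes the variables cyclically. The subspace $\bar I^*\subset\bar F^*$ is spanned by their differences. Sending every $u_j$ to $u$ and the exterior generators to zero is therefore a quasi-isomorphism of algebras $K\to k[u]$. Hence

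$$H^*(C;K)=H^*(C)[w],$$

where $w$ corresponds to $u$.

The image of $w$ in $H^1(C;\bar I^*)$ is, up to sign, the class of the sequence $0\to\bar I^*\to\bar F^*\to k\to0$. So pairing with $w$ is, up to sign, the connecting isomorphism $H^1(C;\bar I)\to H^2(C)$ of the dual sequence. Let $\omega\in H^1(C;\bar I)$ be the unique class whose contraction with $w$ is $x$. It acts on $H^*(C;K)$ as the derivation $x\,\partial/\partial w$.

Let $\omega'$ and $\omega''$ be the copies of $\omega$ in the two factors of $\Lambda(\bar I\oplus\bar I)=\Lambda(\bar I)\otimes\Lambda(\bar I)$. Multiplication by $x$ is bijective in positive degrees, so we may define

$$\Theta\in H^{p-2}\big(C;\Lambda^p(\bar I\oplus\bar I)\big)\qquad\text{by}\qquad x\,\Theta=\sum_{a=1}^{p-1}\frac{\omega'^{\,a}\,\omega''^{\,p-a}}{a!\,(p-a)!}.$$

Contraction with $\Theta$ is an operator of degree $-2$ on $K\otimes_{S_F}K$ in $D_F$.

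**Proposition 4.** *The product on $\mathcal K_F(BI)\simeq K$ is $m+w\,m\Theta$.*

*Proof.* We first show that a $\mu$-equivariant morphism $K\otimes_{S_F}K\to K$ in $D_F$ is determined by its values on the classes $w^i\times w^j$ with $0\leqslant i,j<p$.

Such a morphism is a class in $H^0(C;\mathrm{Hom}_{S_F}(K\otimes_{S_F}K,K))$. The chain map

$$K\otimes\Lambda(\bar I\oplus\bar I)\longrightarrow\mathrm{Hom}_{S_F}(K\otimes_{S_F}K,K),\qquad r\otimes\xi\longmapsto r\cdot m\xi,$$

is an isomorphism, being triangular with respect to the obvious $K$-bases. So the morphism is uniquely a sum of terms $w^n\,m\xi$, with

$$\xi\in H^{a+b-2n}(C;\Lambda^a\bar I\otimes\Lambda^b\bar I),\qquad 0\leqslant a,b<p,\qquad n\equiv a+b \pmod{p-1}.$$

These groups inject into Tate cohomology. This is automatic if $a+b>2n$. If $a+b=2n$, the congruence forces $a=b=0$ or $a=b=p-1$, and the coefficient module is then $k$.

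For $0<a<p$ the middle term of

$$0\to\Lambda^{a-1}\bar I\to\Lambda^a\bar F\to\Lambda^a\bar I\to0$$

is free. So each $\Lambda^a\bar I$ is stably a shift of $k$, and the Tate groups in question are one-dimensional. They are spanned by the classes $x^{-n}\omega'^{\,a}\omega''^{\,b}$, because

$$m\big(\omega'^{\,a}\omega''^{\,b}(w^i\times w^j)\big)=a!\,b!\binom ia\binom jb\,x^{a+b}w^{i+j-a-b}\tag{1}$$

is non-zero for $(i,j)=(a,b)$. Given a non-zero morphism, choose $(a,b)$ minimal among the pairs that occur in it. By (1), its value on $w^a\times w^b$ is non-zero. This proves the claim.

Next we find these values for the true product. The space $(BI)_F$ is $K(\mathbb Z_p,2)$ with trivial $C$-action, and it maps diagonally to $K(F,2)=K(\mathbb Z_p,2)^p$. Proposition 3 gives an $H^*(C)$-linear isomorphism

$$\Phi:H^*(C)[w]\longrightarrow H^*(C)[\tau],$$

where $\tau=\Phi(w)$ generates $H^2(K(\mathbb Z_p,2))$. It preserves weights modulo $p-1$, so $\Phi(w^n)=\tau^n$ for $n<p-1$, and $\Phi(w^{p-1})=\tau^{p-1}+cx^{p-1}$ for some $c$. Restriction to the base point corresponds to the projection of $K$ onto degree zero, since $s_I$ preserves units. Hence $c=0$.

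Let $N=u_0\cdots u_{p-1}$, which maps to $w^p$. The part of $H^{2p}(C;S_F)$ of weight $1$ modulo $p-1$ consists of the invariant polynomials of weight $p$, because $H^{2p-2}(C;\bar F^*)=0$. A class in this part is thus determined by its restriction to $K(F,2)$. It follows that $N$ corresponds to Steenrod's external $p$th power of $\tau$. The restriction of this class to the diagonal is $\prod_{j}(\tau+jx)=\tau^p-x^{p-1}\tau$. The product is $S_F$-bilinear and unital, so

$$\Phi(w^p\alpha)=(\tau^p-x^{p-1}\tau)\,\Phi(\alpha)$$

for all $\alpha$. For $i,j<p$ the true product of $w^i$ and $w^j$ is therefore

$$\Phi^{-1}(\tau^{i+j})=\begin{cases}w^{i+j}&\text{if }i+j<p,\\ w^{i+j}+x^{p-1}w^{i+j-p+1}&\text{if }i+j\geqslant p.\end{cases}\tag{2}$$

By (1) and Vandermonde's identity, $w\,m\Theta(w^i\times w^j)=\binom{i+j}{p}x^{p-1}w^{i+j-p+1}$. The binomial coefficient is $0$ or $1$ modulo $p$ in the two cases of (2), so the two morphisms agree. ∎

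Non-split extensions require one more space, the analogue of a circle on which $C$ acts by rotation. For an abelian group $V$, let $\mathrm EV$ be the contractible simplicial group $n\mapsto V^{n+1}$. Put $Y_0=\mathrm E(p^{-1}\mathbb Z_p)/\mathbb Z_p$. It contains the subgroups $B\mathbb Z_p$ and $p^{-1}\mathbb Z_p/\mathbb Z_p$, which act by translation. A choice of isomorphism $C\cong p^{-1}\mathbb Z_p/\mathbb Z_p$ makes $Y_0$ a $\mathbb Z_p$-space. It is homotopy equivalent to $B\mathbb Z_p$, and its Borel construction for $C$ classifies the corresponding non-split extension of $C$ by $\mathbb Z_p$.

Write $S_{\mathbb Z_p}=k[\chi]$, let $\mathcal O$ be the ring of functions $C\to k$, and let $\eta$ have degree one. Define a complex of $k[\chi]$-modules by

$$E=k[\chi]\otimes(\mathcal O\oplus\eta\mathcal O),\qquad d\varphi=\eta(\sigma\varphi-\varphi),\qquad d(\eta\varphi)=\chi\,\nu\varphi .$$

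This is the periodic injective resolution of $k$. Give it the $k[\chi]$-bilinear product

$$\varphi\cdot\psi=\varphi\psi,\qquad \varphi\cdot\eta\psi=\eta\psi\cdot\varphi=\tfrac12\eta(\varphi+\sigma\varphi)\psi,$$

$$\eta\varphi\cdot\eta\psi=\tfrac12\chi\sum_{0\leqslant i<j<p}(\sigma^i\varphi\,\sigma^j\psi-\sigma^j\varphi\,\sigma^i\psi).$$

This is the symmetrisation of the product in [5, XII.7]. It is an equivariant chain map, and is unital and graded commutative.

**Proposition 5.** *For a suitable isomorphism $C\cong p^{-1}\mathbb Z_p/\mathbb Z_p$, we have $\mathcal K_{\mathbb Z_p}(Y_0)\simeq E$, compatibly with products.*

*Proof.* Both objects have cohomology $k$. For each of them the fibre of the unit map is therefore $k[\chi][-2]$. The map from this fibre to $k[\chi]$ is a generator $\chi-cx$ of the kernel of the unit on $H^2(C;k[\chi])=k\chi\oplus kx$. For $E$ we have $c\ne0$, since $\chi$ spans $H^2(C;E)=(E^C)^2$. For $Y_0$ the class $cx$ is the extension class, up to sign, and our choice can give $c$ any non-zero value. So the two objects are isomorphic, compatibly with units.

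It now suffices to show that $E$ has only one unital commutative product in $D_{\mathbb Z_p}$. The difference of two of them vanishes on $1\otimes E$ and on $E\otimes1$. It vanishes on the sum of these subcomplexes, since $H^{-1}(C;E)=0$. So it factors through the tensor square of $E/k[\chi]\simeq k[\chi][-1]$. The interchange of factors acts on this square as $-1$, but fixes the difference. As $p$ is odd, the difference is zero. ∎

We can now treat $G$. Choose an exact sequence

$$0\longrightarrow L'\overset{f}{\longrightarrow}L\longrightarrow A\longrightarrow0$$

of $\mathbb Z_pC$-modules, with $L$ a lattice and $L'$ free. To obtain one, map a free lattice onto the Pontryagin dual of $A$ and dualise the inclusion of the kernel. Write $L=\bigoplus L_i$ as in Theorem 1, and let $f_i:L'\to L_i$ be the components of $f$.

In positive degrees $H^*(C;A)\cong H^*(C;L)$. Hence the number of summands isomorphic to $I$ is $\dim H^1(C;A)$, and $H^2(C;A)$ is the reduction modulo $p$ of the sum of the trivial summands. If $G$ does not split over $A$, we choose the decomposition so that the extension class comes from one trivial summand $L_0$.

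**Theorem 6.** *Let $G$ be a finite $p$-group with an abelian subgroup $A$ of index $p$, and choose $f$ as above. Put $K_i=K(f_i)$, except that in the non-split case $K_0=S_{L'}\otimes_{k[\chi]}E$, with $\chi$ acting through $f_0^*$. Let $\mathcal R$ be the tensor product of the $K_i$ over $S_{L'}$, and let $m$ be the tensor product of their products. Thus $\mathcal R=K(f)$ in the split case.*

*For each $i$ with $L_i=I$, lift $f_i$ to a map $L'\to F$. Let $w_i\in H^2(C;\mathcal R)$ be the image of $w$ under the resulting map $K\to K_i\to\mathcal R$. Let $\Theta_i$ be $\Theta$, acting on $H^*(C;\mathcal R\otimes\mathcal R)$ by contraction in the two copies of $K_i$.*

*Then $\mathcal R\simeq C^*(BA)$ in the derived category of $kC$, and there is an isomorphism*

$$H^*(G)\cong H^*(C;\mathcal R)$$

*under which the cup product becomes*

$$\alpha*\beta=\sum_{T\subseteq\{i\,:\,L_i=I\}}\Big(\prod_{i\in T}w_i\Big)\,m\Big(\Big(\prod_{i\in T}\Theta_i\Big)(\alpha\times\beta)\Big).$$

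*Proof.* Put $Y_i=BL_i$, except that in the non-split case $Y_0$ is the space of Proposition 5. Make $Y=\prod Y_i$ an $L'$-space by means of $f$. Then $Y_{L'}\simeq BA$.

The Borel construction of $Y$ for $C$ classifies an extension of $C$ by $L$. That of $Y_{L'}$ classifies its pushout along $L\to A$. The class of this pushout is a unit multiple of the class of $G$, so the group is isomorphic to $G$. By Proposition 3(1), $H^*(G)\cong H^*(C;\mathcal K_{L'}(Y))$ as rings.

By Proposition 3(2), $\mathcal K_{L'}(Y)$ is the tensor product of the $\mathcal K_{L'}(Y_i)$. We find each factor from Proposition 3(3).

- If $Y_i$ is $B\mathbb Z_p$ or $BF$, Proposition 3(4) gives $K_i$ with its usual product.
- For the exceptional factor in the non-split case, Proposition 5 gives $K_0$ with the product induced from $E$.
- If $L_i=I$, we use the lift $L'\to F$. Proposition 4 gives $K_i$ with the product $m+w_i\,m\Theta_i$.

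The tensor product of these products is the stated sum. ∎

All of this is explicit on cochains, since $H^*(C;\mathcal R)$ and its cup products are computed by the finite-type complex $(\mathcal R\otimes E)^C$.

Leary's group $P(n)$ is the split case with $L'=F$, $L=I\oplus\mathbb Z_p$ and $f(1)=(\sigma-1,p^{n-3})$. For $n\geqslant4$ the second coordinate vanishes modulo $p$, which accounts for the exterior factor in [14, Theorem 4].

These groups also show that the correction is needed. In $\mathcal R$ the class $w^p$ is, up to sign, $\prod_j(u_{j+1}-u_j)$. The coefficient of $u_0\cdots u_{p-1}$ in this invariant is zero, so it lies in the image of $\nu$, and $xw^p=0$. By (2), the $p$th power for the true product satisfies $x*w^{*p}=x^pw$. This is the counterpart of Leary's relation $x^px'=x'^px$.

We turn to order $p^4$. Let $p\geqslant5$, and let $J_n$ be the indecomposable $kC$-module of dimension $n$. For $n<p$ it has the presentation $f_{(n)}:F\to I\oplus\mathbb Z_p$, $1\mapsto((\sigma-1)^{n-1},1)$. Apart from direct products, metacyclic groups and $P(4)$, there are five groups of order $p^4$ [3]. They are the following.

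- The group $M=\langle a,b,c\mid a^{p^2}=b^p=c^p=1,\ [a,b]=c\text{ central}\rangle$. Here $f=f_{(1)}\oplus f_{(2)}$, and $L_0$ belongs to $f_{(1)}$.
- Two of Blackburn's rank two groups $G(r,\epsilon)$. These have order $p^r$, with $r\geqslant4$ and $\epsilon$ prime to $p$. They are split, with $f:F\to F$ given by $1\mapsto(\sigma-1)^2-\epsilon p^{r-3}$.
- The split extension $G_1$ and the non-split extension $G_2$ with $f=f_{(3)}$. The group $G_1$ is a Sylow $p$-subgroup of $Sp_4(p)$.

Theorem 6 gives their rings, and we now extract the dimensions.

**Theorem 7.** *For $p\geqslant5$, the Poincaré series of these groups is $\Pi(t)/(1-t^{2p})$, where $\Pi$ is as follows.*

$$M:\quad\frac{1+t^2}{(1-t)^2},\qquad\qquad G(r,\epsilon):\quad\frac{1+t+t^2+t^{2p-1}}{1-t},$$

$$G_1:\quad\frac{1+2t^2+t^3+t^4-t^8+t^{2p-1}-t^{2p}}{(1-t)^2(1+t^2)},\qquad\qquad G_2:\quad\frac{1+t^{2p-1}}{(1-t)^2}.$$

*Proof.* We use the following facts from [2]. Let $N\in S^p(J_n)$ be the product of the conjugates of a generator, and let $\bar S=S(J_n)/N$. Then $S(J_n)\cong k[N]\otimes\bar S$ as $kC$-modules, and $\bar S^a$ is free for $a>p-n$. For $n=2$ we have $\bar S^a=J_{\min(a+1,p)}$.

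*The group $M$.* The factor of $\mathcal R$ that belongs to $f_{(1)}$ is quasi-isomorphic to $k[u]\otimes(\mathcal O\xrightarrow{\sigma-1}\mathcal O)$, because $\chi=\sum u_j$ maps to zero in $k[u]$. The other factor has cohomology $S(J_2)\otimes\Lambda(J_2)$. So the Poincaré series is $(1+t)/(1-t^2)$ times that of the invariants of this module. Counting Jordan blocks, the latter is $(1+t)(1+t^2)/\big((1-t^2)(1-t^{2p})\big)$.

In the other cases $L'=F$, and $H^*(\mathcal R)=S(W)\otimes\Lambda(U)$ with $W\cong U\cong J_2$ or $J_3$. The class $N=u_0\cdots u_{p-1}$ has non-nilpotent restriction to the central subgroup of order $p$. By Duflot's theorem [4, 12.3.3], such a class is not a zero divisor. Also $N*\alpha=N\alpha$, since contractions kill $N$. Hence $\Pi$ is the Poincaré series of $H^*(C;\bar{\mathcal R})$, where $\bar{\mathcal R}=\mathcal R/N\mathcal R$, and $H^*(\bar{\mathcal R})=\bar S\otimes\Lambda(U)$.

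In the split cases let $\bar{\mathcal R}_j$ be the part of weight $j$, and let $\Pi_j$ be its contribution. Its Euler characteristic is $1$ for $j=0$, is $-1$ for $j=p$, and is zero otherwise. The group $C$ permutes freely the non-constant monomials not divisible by $N$. Therefore:

$(\dagger)$ the kernel of $\bar{\mathcal R}_j\to\Lambda^j(\bar L^*)[-j]$ is a bounded complex of free modules.

*The groups $G(r,\epsilon)$.* For $0<j<p$ the complex $\bar{\mathcal R}_j$ consists of free modules. Its hypercohomology lies in degrees $2j-2$ to $2j$ and has Euler characteristic zero. The outer groups are the invariants of $\bar S^{j-2}$ and the coinvariants of $\bar S^j$. Thus $\Pi_1=t+t^2$, and $\Pi_j=t^{2j-2}(1+t)^2$ for $1<j<p$.

For $j\geqslant p$ all cohomology modules of $\bar{\mathcal R}_j$ are free, except for $\bar S^{p-2}=J_{p-1}$ when $j=p$. So $\bar{\mathcal R}_j$ is formal. Again $\Pi_j=t^{2j-2}(1+t)^2$, with an extra term $t^{2p-1}/(1-t)$ for $j=p$. Adding $\Pi_0=1/(1-t)$ gives the result.

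*Preliminaries for $G_1$ and $G_2$.* Let $V(n)$ be the simple $SL_2$-module of highest weight $n<p$, and regard $W$ and $U$ as $V(2)$. Take bases $x_1,x_2,x_3$ and $y_1,y_2,y_3$, of $SL_2$-weights $2,0,-2$, with $\log\sigma$ sending $x_3\mapsto x_2\mapsto x_1$ and $y_3\mapsto y_2\mapsto y_1$. Put $\delta=x_2^2-2x_1x_3$ and $h=(p-3)/2$.

For $a<p$ the module $\bar S^a$ is tilting, and its character is the sum of the Weyl characters of highest weights $2a,2a-4,\dots$. The indecomposable tilting modules of highest weight at least $p-1$ are free over $C$. After removing them, we are left with one summand $V(2i)$, of highest weight vector $x_1^i\delta^l$, for each pair with

$$i+2l=a,\qquad i+l\leqslant h.$$

Let $n_a$ be the number of Jordan blocks of $\bar S^a$. It is $\lfloor a/2\rfloor+1$ for $a<p$, and $a-h$ for $a\geqslant p$. The module $\bar S^a\otimes J_3$ has $3n_a$ blocks, or $3n_a-2$ if $a$ is even and at most $p-3$. So the blocks of $H^*(\bar{\mathcal R})$ are counted by

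$$B=\frac{(1+t)^3(1+t^{2p})}{(1-t^2)(1-t^4)}-2t(1+t)D,\qquad D=\sum_{l=0}^ht^{4l}.$$

Consider the hypercohomology spectral sequence of $\bar{\mathcal R}$. The subcomplex $\bar I^*\to\bar F^*$ has cohomology modules $J_2\subset U$ and $W$. Its Tate cohomology is one-dimensional in each degree. So its $k$-invariant is $x$ times a map $W\to J_2$ that is non-zero on Tate cohomology, and such a map is surjective. We may thus choose the bases so that this map is

$$\partial x_3=y_2,\qquad\partial x_2=y_1,\qquad\partial x_1=0.$$

For $G_2$ the extension class also gives a $k$-invariant $U\to k$, a non-zero multiple of $\iota=\partial/\partial y_3$. Now $k$-invariants obey the Leibniz rule (compare [6]), and for $a<p$ the module $\bar S^a\otimes\Lambda^bU$ is a retract of a tensor product of copies of $W$ and $U$. Hence, up to signs and scalars, $d_2$ is $x\partial$ for $G_1$ and $x(\partial+\iota)$ for $G_2$, where $\partial$ and $\iota$ are extended as derivations.

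Even Tate cohomology has a basis of highest weight vectors of the non-free summands, and odd Tate cohomology has a basis of lowest weight vectors. Both $\partial$ and $\iota$ raise $SL_2$-weights by two.

*The group $G_1$.* Let $B_j$ be the part of $B$ of weight $j$. For $j>p$ the cohomology of $\bar{\mathcal R}_j$ is free, so $\Pi_j=B_j$. Let $1\leqslant j\leqslant p$. By $(\dagger)$, $\hat H^*(C;\bar{\mathcal R}_j)$ is free over $\hat H^*(C)$ on $w^{j-1}\varepsilon$ and, if $j<p$, on $w^j$. Here $\varepsilon$ is the exterior generator for the trivial summand of $L$. Let $e_j$ be its rank, which is $2$ or $1$. The cohomology of $\bar{\mathcal R}_j$ lies in degrees $2j-3$ to $2j$. So, for some $\gamma_j$,

$$\Pi_j-B_j=c_jt^{2j-2}+\gamma_jt^{2j-1}+(e_j-\rho_j)t^{2j}+\frac{e_jt^{2j+1}}{1-t}.$$

Here $c_j$ is the dimension of the cokernel of $d_2$ in $H^2(C;\bar S^{j-3}\otimes\Lambda^3U)$, and $\rho_j$ is the rank of the first map in the exact sequence

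$$\hat H^{2j-1}(C;\bar{\mathcal R}_j)\to H_0(C;\bar S^j)\to H^{2j}(C;\bar{\mathcal R}_j)\to\hat H^{2j}(C;\bar{\mathcal R}_j)\to0.$$

To find $c_j$, note that $\psi=y_1(x_1y_3-x_2y_2)$ is invariant, and that

$$\partial(x_1^i\delta^{l+1}\psi)=2(l+1)\,x_1^{i+2}\delta^l\,y_1y_2y_3.$$

The classes $\delta^ly_1y_2y_3$ have $SL_2$-weight zero, so they are not hit. The classes $x_1\delta^ly_1y_2y_3$ could be hit only from a trivial summand of $\bar S^{2l+2}\otimes V(2)$. There is none, since $V(2)$ does not occur in the non-free part of $\bar S^{2l+2}$. Hence $c_j=1$ for $3\leqslant j\leqslant p$, while $c_1=c_2=0$.

To find $\rho_j$, note that $\hat H^*(C;\bar{\mathcal R}_1)$ maps onto $\hat H^*(C;W)$, by a count of dimensions. The even classes map to multiples of $x_1$, and the odd classes to multiples of $x_3$. So the image defining $\rho_j$ is spanned by the class of $x_1^{j-1}x_3$ in $\hat H^{-1}(C;\bar S^j)$. This class is non-zero for $j=1$. It is non-zero for $j=2$, because $x_1x_3$ has a non-zero component along $\delta$. For $j\geqslant3$ it has positive $SL_2$-weight, so it vanishes. Thus $\rho_1=\rho_2=1$, and the other $\rho_j$ are zero.

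To find $\gamma_j$, put $t=-1$. By $(\dagger)$, the difference between $\Pi_j(-1)$ and $1/p$ times the Euler characteristic can be computed from $\Lambda^j(\bar L^*)[-j]$. The module $\Lambda^b\bar I^*$ is stably $J_1$ or $J_{p-1}$, according as $b<p$ is even or odd. So $\Lambda^b\bar I^*[-b]$ contributes $\frac12-\frac1p$, and its product with $\varepsilon$ contributes the negative of this. It follows that $\Pi_j(-1)=0$ for $0<j<p$, and that $\Pi_p(-1)=-\frac12$. The block counts give $B_j(-1)=0$ for $0<j<p$, and $B_p(-1)=-1$. Solving for $\gamma_j$, we obtain

$$(1-t)(\Pi_j-B_j)=\begin{cases}t&\text{if }j=0,\\ t^{2j}(1+t)&\text{if }j=1,2,\\ t^{2j-2}(1+t)&\text{if }3\leqslant j<p,\\ t^{2p-2}&\text{if }j=p.\end{cases}$$

Summing over $j$ gives the stated series.

*The group $G_2$.* We use the Tate spectral sequence $\hat E_r$. The map $E_r^{s,q}\to\hat E_r^{s,q}$ is onto for $s\geqslant0$ and bijective for $s\geqslant r-1$. So corresponding differentials have equal ranks.

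First we compute the homology of $\iota$ on $\hat H^0(C;V(2i)\otimes\Lambda(U))$, for $0\leqslant i\leqslant h$. The coefficient module is semisimple for $SL_2$. Its highest weight vectors are determined by their leading terms $v\otimes z$, where $v$ is highest in $V(2i)$ and $z$ is a monomial in the $y$'s. On leading terms, $\iota$ acts through $z$. There are three cases.

- For $0<i<h$ all eight monomials occur, and the complex is exact.
- For $i=0$ only $1$, $y_1$, $y_1y_2$ and $y_1y_2y_3$ occur. The homology is spanned by $1$ and $y_1$.
- For $i=h$ the vectors with $z=y_1$ and $z=y_1y_2$ lie in free summands $V(p-1)$. The homology is spanned by $y_1y_3$ and $y_1y_2y_3$.

The complex $V(2i)\otimes\Lambda(U)$ is self-dual, so Tate duality gives the odd columns. Listed by fibre degree and $SL_2$-weight, with $0\leqslant l\leqslant h$, the homology classes are

$$\begin{aligned}\text{even columns:}&\quad(4l,0),\ \ (4l+1,2),\ \ (p-1,p-3),\ \ (p,p-3);\\ \text{odd columns:}&\quad(4l+3,0),\ \ (4l+2,-2),\ \ (p-2,3-p),\ \ (p-3,3-p).\end{aligned}$$

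Filter by polynomial degree, which $\iota$ preserves and $\partial$ lowers. Both maps have bidegree $(-1,2)$, and no two classes in the same list differ by $(-1,2)$. So these classes give a basis of $\hat E_3$. Its even and odd columns have series

$$e^+=(1+t)(D+t^{p-1}),\qquad e^-=(1+t)(t^2D+t^{p-3}).$$

The class $xy$ is the image under $d_2$ of the odd class $y_3$. Applying the Bockstein gives $x^2=0$ in $H^*(G_2)$. There is no even class of fibre degree three, so $x^2$ is not killed by $d_4$, and it is already zero in $\hat E_4$. As $x$ is a unit, $\hat E_4=0$. Hence $E_4=E_\infty$.

Let $r_n^\pm$ count the ranks of $d_n$ on the even and odd columns, by the fibre degree of the source. Let $\hat B$ count the non-free blocks. Then

$$\hat B=(1+t^{-1})r_2^\pm+e^\pm,\qquad e^\pm=r_3^\pm+t^{-2}r_3^\mp.$$

The second pair of equations gives $r_3^-=t^2(1+t)D$. Subtracting the differentials from the $E_2$ page, we find

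$$\Pi=B+\frac{t\hat B-(r_2^++r_3^+)-t(r_2^-+r_3^-)}{1-t}=B+t^{-1}r_3^-=\frac{1+t^{2p-1}}{(1-t)^2}.\qquad∎$$

**References.**

[1] A. Adem, J. Ge, J. Pan and N. Petrosyan, Compatible actions and cohomology of crystallographic groups, *J. Algebra* 320 (2008).

[2] G. Almkvist and R. Fossum, Decomposition of exterior and symmetric powers of indecomposable $\mathbb Z/p\mathbb Z$-modules in characteristic $p$ and relations to invariants, *Lecture Notes in Math.* 641, Springer (1978).

[3] W. Burnside, *Theory of groups of finite order*, 2nd edition, Cambridge (1911).

[4] J. F. Carlson, L. Townsley, L. Valero-Elizondo and M. Zhang, *Cohomology rings of finite groups*, Kluwer (2003).

[5] H. Cartan and S. Eilenberg, *Homological algebra*, Princeton (1956).

[6] L. S. Charlap and A. T. Vasquez, Characteristic classes for modules over groups I, *Trans. Amer. Math. Soc.* 137 (1969).

[7] A. Y. M. Chin, The cohomology rings of some $p$-groups, *Publ. Res. Inst. Math. Sci.* 31 (1995).

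[8] C. W. Curtis and I. Reiner, *Methods of representation theory I*, Wiley (1981).

[9] A. Díaz Ramos, O. Garaialde Ocaña and J. González-Sánchez, Cohomology of uniserial $p$-adic space groups, *Trans. Amer. Math. Soc.* 369 (2017).

[10] M. Franz, Koszul duality and equivariant cohomology for tori, *Int. Math. Res. Not.* (2003).

[11] D. J. Green and S. A. King, The computation of the cohomology rings of all groups of order 128, *J. Algebra* 325 (2011), and the accompanying database.

[12] V. K. A. M. Gugenheim and J. P. May, On the theory and applications of differential torsion products, *Mem. Amer. Math. Soc.* 142 (1974).

[13] J. Huebschmann, The mod-$p$ cohomology rings of metacyclic groups, *J. Pure Appl. Algebra* 60 (1989).

[14] I. J. Leary, The mod-$p$ cohomology rings of some $p$-groups, *Math. Proc. Cambridge Philos. Soc.* 112 (1992); arXiv:0711.4831.

[15] M. Nakaoka, Homology of the infinite symmetric group, *Ann. of Math.* 73 (1961).

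[16] S. F. Siegel, The spectral sequence of a split extension and the cohomology of an extraspecial group of order $p^3$ and exponent $p$, *J. Pure Appl. Algebra* 106 (1996).

[17] N. Yagita, Cohomology for groups of $\mathrm{rank}_pG=2$ and Brown–Peterson cohomology, *J. Math. Soc. Japan* 45 (1993).
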